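\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Kernel Herding vs.~Monte Carlo in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kernel herding is a greedy method for summarizing a distribution by $n$ equally weighted points. In experiments its maximum mean discrepancy (MMD) decays faster than that of an i.i.d.\ sample. However, the known proof of a fast rate needs a finite-dimensional feature space, and since the work of \citet{bach2012} the general guarantee in infinite dimensions has remained the Monte Carlo rate $n^{-1/2}$. In this paper, we prove that herding is faster. Its MMD is $o(n^{-1/2})$ for every continuous kernel that is diagonal in a Laplace eigenbasis of a closed manifold and every target with a positive continuous density. This covers all continuous stationary kernels on tori and spheres. The gain is a power of $n$ for Mat\'ern, Sobolev and distance kernels with H\"older target densities, in every dimension and for every smoothness. The proof cuts the spectrum at a frequency that is chosen independently of the kernel. A band-limited witness function controls the error below the cutoff, and a minimum principle controls it above. Moreover, for first-order Sobolev kernels in one dimension we determine the optimal rate: the MMD is $O(\sqrt{\log n}/n)$ for every target and every initialization. In particular, the greedy sequences of \citet{kritzinger2022} have the optimal order of both $L^2$ and star discrepancy, as had been conjectured on numerical grounds.
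\end{abstract}

\section{Introduction}

Let $P$ be a probability measure on a compact metric space $\X$, and let $k$ be a continuous positive semidefinite kernel with reproducing kernel Hilbert space (RKHS) $\cH$. The worst-case error of an equal-weight quadrature rule with nodes $x_1,\dots,x_n$ over the unit ball of $\cH$ is the maximum mean discrepancy
\[
D_n\coloneqq\Bigl\|\frac1n\sum_{i=1}^nk(\cdot,x_i)-\mu_P\Bigr\|_{\cH},
\qquad \mu_P\coloneqq\int k(\cdot,y)\,dP(y).
\]
For i.i.d.\ nodes, $\mathbb{E}D_n^2=n^{-1}(\int k(x,x)\,dP(x)-\|\mu_P\|_\cH^2)$. \emph{Kernel herding} \citep{welling2009,chen2010} instead chooses the nodes one at a time, by
\begin{equation}\label{eq:intro}
x_{t+1}\in\operatorname*{arg\,min}_{x\in\X}\Bigl\{\sum_{i=1}^tk(x,x_i)-(t+1)\mu_P(x)\Bigr\}.
\end{equation}
Whether this rule improves on $n^{-1/2}$ has been studied in two communities, whose results we recall first.

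\paragraph{Herding as a sampling method.}
\citet{chen2010} proved that $D_n=O(n^{-1})$ when a ball around $\mu_P$ lies in the convex hull of the features $k(\cdot,x)$. \citet{bach2012} identified herding as a conditional gradient method and showed that no such ball exists when $\cH$ is infinite-dimensional. The guarantee that survives is $O(n^{-1/2})$. Yet their experiments with periodic Sobolev kernels showed faster convergence, and they left its explanation open. Later analyses of herding and its variants also stop at $n^{-1/2}$ in infinite dimensions \citep{lacoste2015,tsuji2022,pronzato2023}. Faster rates are available for different procedures, which re-optimize the weights \citep{santin2022} or thin a larger sample \citep{dwivedi2024}.

\paragraph{Greedy sequences in discrepancy theory.}
For uniform $P$, the rule \eqref{eq:intro} is greedy energy minimization. \citet{brown2020} studied it on the circle, proved a bound of order $n^{-1/2}$, and observed nearly optimal behaviour numerically. For a class of convex potentials and a single starting point, the rule can be solved exactly and gives sequences of van der Corput type \citep{pausinger2021}. \citet{kritzinger2022} greedily minimized the $L^2$ discrepancy on $[0,1]$ and obtained the bound $n^{-1/2}$. His computations, and those of \citet{clement2024}, led to the conjecture that these sequences have the optimal orders $\sqrt{\log n}/n$ and $\log n/n$ in $L^2$ and star discrepancy. \citet{steinerberger2024} went below the square root for an integrated discrepancy along a subsequence. On the sphere, \citet{bilyk2023} proved that greedily maximizing the sum of distances gives $L^2$ cap discrepancy $O(n^{-1/2})$, again with better behaviour in experiments.

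\medskip
\noindent Apart from exactly solvable cases, we know of no proof that $D_n=o(n^{-1/2})$ for herding with an infinite-dimensional RKHS. The obstacle is as follows. Each step adds a bounded amount to the energy $n^2D_n^2$, and removes an amount proportional to the gap between the mean and the minimum of the function in \eqref{eq:intro}. In finite dimensions a large energy forces a large gap. In infinite dimensions the energy can be stored at high frequencies, where it produces almost no gap.

We overcome this with an idea that \citet[Theorem~4.1 and Remark~4.2]{hagrass2026} used for two-sample testing. They test a discrepancy against a band-limited witness function whose cutoff is dictated by the problem and not by the kernel. The kernel then enters only through the smallest value of its spectral density below the cutoff. For herding, such a witness shows that the gap controls the energy below any cutoff $M$. In testing, the frequencies above the cutoff are handled by a smoothness assumption on the alternative. We have no such assumption, since the object to be controlled is a sum of point masses. Our new observation is that the algorithm supplies a substitute. A minimizer of a function lies below every local average of that function, so herding with $k$ is simultaneously a descent method for each high-pass filtered version of $k$. The filtered kernel has a small diagonal, and therefore the energy above the cutoff grows at a rate that vanishes as $M\to\infty$.

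\medskip
\noindent\textbf{Contributions.} We prove the following.
\begin{enumerate}[label=(\roman*)]
\item \emph{Herding is faster than Monte Carlo.} Theorem~\ref{thm:main} is a finite-sample bound, valid for every cutoff, for kernels that are diagonal in the eigenbasis of a Markov semigroup. It gives $D_n=o(n^{-1/2})$ with no smoothness condition on the kernel beyond continuity (Corollary~\ref{cor:little-o}). Arbitrary initial points and inexact minimization are allowed.
\item \emph{Explicit rates.} For kernels of finite smoothness the improvement is polynomial in $n$, and for the heat kernel it is at least logarithmic (Corollary~\ref{cor:rates}). Proposition~\ref{prop:sharp} shows that the general bound is attained, up to constants, by a family of kernels, and that some lower bound on the spectrum is needed for any uniform improvement.
\item \emph{Optimal rates in one dimension.} Theorem~\ref{thm:1d} gives $D_n\lesssim\sqrt{\log n}/n$ for the first-order Sobolev kernels on the circle and the interval, for every $P$. It also gives star discrepancy $O(\log n/n)$ when $P$ has a bounded density. This settles the conjecture on Kritzinger's sequences.
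\end{enumerate}

\noindent Table~\ref{tab:rates} lists the main cases, and Section~\ref{sec:discussion} states what is not covered. All proofs are in the Appendix.

\section{Setup}

\subsection{Notation}

Let $\kappa\coloneqq\max_xk(x,x)$. For a signed measure $\xi$ we write $\xi(f)=\int f\,d\xi$. Given the nodes, define the error measure, its potential and its energy by
\[
\xi_t\coloneqq\sum_{i=1}^t\delta_{x_i}-tP,\qquad
U_t\coloneqq\int k(\cdot,y)\,d\xi_t(y),\qquad
E_t\coloneqq\|U_t\|_\cH^2=t^2D_t^2 .
\]
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that does not depend on $n$ or on the cutoff, and $a\asymp b$ if also $b\lesssim a$.

\subsection{The herding rule}

Fix $\theta\in[0,1]$ and $n_0\ge0$, and let $x_1,\dots,x_{n_0}$ be arbitrary. Put
\[
W_t\coloneqq U_t-\theta\mu_P,\qquad V_t\coloneqq W_t-\min_\X W_t\ge0,\qquad G_t\coloneqq\int V_t\,dP .
\]
We call $G_t$ the \emph{gap}. A \emph{herding sequence} with tolerances $\varepsilon_t\in[0,\kappa]$ is any sequence such that
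\begin{equation}\label{eq:rule}
V_t(x_{t+1})\le\varepsilon_t\qquad\text{for all }t\ge n_0 .
\end{equation}
It is \emph{exact} if every $\varepsilon_t$ is zero. Ties may be broken in any way. The choice $\theta=1$ is \eqref{eq:intro}, and $\theta=0$ is the conditional gradient form of \citet{bach2012}. When $k(x,x)$ is constant, exact herding with $\theta=1$ is the same as choosing $x_{t+1}$ to minimize $D_{t+1}$.

Until Section~\ref{sec:1d} we make the following assumption.

\begin{assumption}[Spectral kernel and positive target]\label{ass}
There are a probability measure $\sigma$ of full support on $\X$, an orthonormal basis $(e_j)_{j\ge0}$ of $L^2(\sigma)$ consisting of continuous real functions with $e_0=1$, and frequencies $0=\omega_0<\omega_1\le\omega_2\le\cdots\to\infty$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $h>0$, the operator $S_h$ defined by $S_he_j=e^{-h\omega_j^2}e_j$ maps $C(\X)$ into itself and preserves nonnegativity. For $f\in C(\X)$, $S_hf\to f$ uniformly as $h\to0$.
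\item $k(x,y)=\sum_ja_je_j(x)e_j(y)$, with $a_j\ge0$ and uniform convergence.
\item $P$ has a continuous density $p$ with respect to $\sigma$, and $p_0\coloneqq\min p>0$.
\end{enumerate}
\end{assumption}

The main instance is a closed connected Riemannian manifold, with $\sigma$ the normalized volume, $-\Delta e_j=\omega_j^2e_j$, and $S_h$ the heat semigroup. Condition (b) then holds for every continuous translation-invariant kernel on a torus and every continuous rotation-invariant kernel on a sphere. It also holds for the Mat\'ern and squared exponential kernels of a general manifold \citep{borovitskiy2020}. The cube $[0,1]^d$ with the cosine basis is another instance.

\section{Energy analysis}

This section bounds $E_n$ without reference to a particular kernel. For a cutoff $M>0$, let $I_M\coloneqq\{j:0<\omega_j\le M,\ a_j>0\}$, and define
\[
m_k(M)\coloneqq\min_{j\in I_M}a_j,\qquad
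\Gamma(M)\coloneqq\max_x\sum_{\omega_j\le M}e_j(x)^2,
\]
with $m_k(M)=\infty$ if $I_M$ is empty. For $h>0$, define the high-pass kernel and two moduli of continuity,
\[
k_h(x,y)\coloneqq\sum_ja_j\bigl(1-e^{-h\omega_j^2}\bigr)e_j(x)e_j(y),\qquad
\kappa_h\coloneqq\max_xk_h(x,x),\qquad
\eta_h\coloneqq\max_\X\frac{S_hp}{p}-1 .
\]
Note that $\eta_h\ge0$, because $S_hp$ and $p$ have the same integral, and that $\eta_h=0$ for $P=\sigma$.

\subsection{High- and low-frequency bounds}

We begin with the usual one-step estimate, stated for an auxiliary kernel that need not be the one driving the algorithm.

\begin{lemma}[Energy increment]\label{lem:step}
Let $q$ be a continuous positive semidefinite kernel with $q(x,x)\le\kappa_q$. Let $E_t^q$ and $W_t^q$ be defined like $E_t$ and $W_t$, with $q$ in place of $k$. Then, for any sequence of nodes, $E_t^q\le4\kappa_qt^2$ and
\[
E_{t+1}^q\le E_t^q+2\Bigl(W_t^q(x_{t+1})-\int W_t^q\,dP\Bigr)+4\kappa_q .
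\]
\end{lemma}

With $q=k$, the lemma and \eqref{eq:rule} give
\begin{equation}\label{eq:step}
E_{t+1}\le E_t-2G_t+6\kappa,\qquad t\ge n_0 .
\end{equation}
Dropping $G_t$ yields the classical rate $n^{-1/2}$. The next result comes from the choice $q=k_h$.

\begin{proposition}[High frequencies]\label{prop:high}
Under Assumption~\ref{ass}, every herding sequence satisfies, for all $h>0$ and $t\ge n_0$,
\[
\sum_ja_j\bigl(1-e^{-h\omega_j^2}\bigr)\xi_t(e_j)^2\le6(\kappa_h+\kappa\eta_h)(t+n_0^2)+2\sum_{i=n_0}^{t-1}\var\varepsilon_i .
\]
\end{proposition}

\begin{proposition}[Low frequencies]\label{prop:low}
Under Assumption~\ref{ass}, for any sequence of nodes and all $M>0$ and $t\ge0$,
\[
\sum_{0<\omega_j\le M}a_j\,\xi_t(e_j)^2\le\frac{\Gamma(M)}{m_k(M)}\Bigl(\frac{G_t}{p_0}+\kappa\Bigr)^2 .
\]
\end{proposition}

\begin{remark}[The witness function]
Proposition~\ref{prop:low} is proved by testing $U_t$ against the ideal low-pass filtering of $\xi_t$. This is the device of \citet{hagrass2026}, and $m_k$ is the discrete form of their minimum of the spectral density. Bounding low frequencies by an $L^1$ norm and high frequencies by a stronger energy goes back to the inequality of \citet{nash1958}. What is specific to herding is Proposition~\ref{prop:high}, which provides the stronger energy.
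\end{remark}

\subsection{The general bound}

By \eqref{eq:step}, the energy can increase only when the gap is small. At such times the two propositions bound all of it.

\begin{theorem}[Finite-sample bound]\label{thm:main}
Let Assumption~\ref{ass} hold. Every herding sequence satisfies, for all $n\ge\max(n_0,1)$ and all $M>0$, with $h=M^{-2}$,
\[
n^2D_n^2\le\frac{16\kappa^2\,\Gamma(M)}{p_0^2\,m_k(M)}+12(\kappa_h+\kappa\eta_h)(n+n_0^2)+4\sum_{t=n_0}^{n-1}\varepsilon_t+6\kappa(1+n_0^2).
\]
\end{theorem}

The cutoff belongs to the analysis only. The algorithm and its kernel do not depend on it, so it may be optimized for each $n$.

\section{Convergence rates}

\subsection{Faster than Monte Carlo}

\begin{corollary}[Qualitative improvement]\label{cor:little-o}
Under Assumption~\ref{ass}, every herding sequence with $\varepsilon_t\to0$ satisfies $D_n=o(n^{-1/2})$.
\end{corollary}

Rates follow once the spectrum is known from both sides.

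\begin{corollary}[Rates on closed manifolds]\label{cor:rates}
Let Assumption~\ref{ass} hold for a Laplace eigenbasis of a closed connected manifold of dimension $d$, and let $p\in C^\beta$ with $0<\beta\le2$. Consider an exact herding sequence.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{(Finite smoothness.)} Suppose $a_j\asymp\omega_j^{-(2\nu+d)}$ for $j\ge1$, where $\nu>0$. Let $0<\alpha\le\min(2\nu,\beta)$, with $\alpha<2$ if $\nu=1$. Then
\[
D_n\lesssim n^{-\frac12-\frac{\alpha}{2(2\nu+2d+\alpha)}} .
\]
\item \textnormal{(Heat kernel.)} If $a_j=e^{-c\omega_j^2}$ for some $c>0$, then $D_n\lesssim n^{-1/2}(\log n)^{-\beta/4}$ for $n\ge2$.
\end{enumerate}
\end{corollary}

\begin{remark}[Two instances]
The periodic Sobolev kernel of order $r$ used by \citet{bach2012} has $d=1$ and $\nu=r-\frac12$. For $r\ge2$ and a positive $C^2$ density, part (i) gives $D_n\lesssim n^{-1/2-1/(2r+3)}$. The case $r=1$ is improved in Section~\ref{sec:1d}.

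On the sphere $\mathbb{S}^d$, the kernel $2-\|x-y\|_2$ satisfies (i) with $\nu=\frac12$ \citep{brauchart2014}. For uniform $P$, herding with it maximizes the sum of distances to the previous points, and $D_n$ is a constant multiple of the $L^2$ spherical cap discrepancy \citep{stolarsky1973}. That discrepancy is therefore $O(n^{-1/2-1/(4d+4)})$, which improves the bound of \citet{bilyk2023}.
\end{remark}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Kernel & Target & Bound on $D_n$\\
\midrule
Any kernel in Assumption~\ref{ass} & positive continuous density & $o(n^{-1/2})$\\
Mat\'ern on a closed manifold, $\nu<1$ & positive $C^2$ density & $n^{-1/2-\nu/(4\nu+2d)}$\\
Mat\'ern on a closed manifold, $\nu>1$ & positive $C^2$ density & $n^{-1/2-1/(2\nu+2d+2)}$\\
Heat kernel on a closed manifold & positive $C^2$ density & $(n\log n)^{-1/2}$\\
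First-order Sobolev, circle or interval & arbitrary & $\sqrt{\log n}/n$ (optimal)\\
\bottomrule
\end{tabular}
\caption{Rates for exact herding. The classical bound in every row is $O(n^{-1/2})$.}
\label{tab:rates}
\end{table}

\subsection{Sharpness of the general bound}

One might hope that smoothness of the kernel alone gives a faster rate, with no dependence on $m_k$. The following example rules this out. Write $\T=\R/\mathbb{Z}$.

\begin{proposition}[A lower bound]\label{prop:sharp}
Let $m\ge2$ be even, let $n\ge8$, and let $P$ be uniform on $\T$. Take
\[
k(x,y)=\cos2\pi(x-y)+\frac{\cos2\pi m(x-y)}{2m^2n}.
\]
There are two initial points from which exact herding gives $D_n^2\ge1/(8m^2n)$.
\end{proposition}

For this kernel, Theorem~\ref{thm:main} with $M=2\pi(m-1)$ gives $n^2D_n^2\lesssim m+n/m^2$ with an absolute constant. The two bounds agree up to constants when $n\ge m^3$. With $m=2$, the kernels are trigonometric polynomials of degree two with bounded coefficients, and still $D_n\ge(32n)^{-1/2}$. The kernel here varies with $n$, so there is no conflict with Corollary~\ref{cor:little-o}.

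\subsection{Optimal rates in one dimension}\label{sec:1d}

We now drop Assumption~\ref{ass} and consider two kernels whose potentials solve a second-order equation.
\begin{enumerate}[label=(\alph*)]
\item \emph{Circle.} $\X=\T$, identified with $[0,1)$, and
$k(x,y)=\sum_{m\ne0}(2\pi m)^{-2}e^{2\pi im(x-y)}$. This is half the second Bernoulli polynomial of the fractional part of $x-y$.
\item \emph{Interval.} $\X=[0,1]$ and $k(x,y)=\frac12(1-|x-y|)$.
\end{enumerate}
Let $F_n(y)\coloneqq\xi_n([0,y])$ be the discrepancy function, and let $\bar F_n\coloneqq\int_0^1F_n$. Then
\begin{equation}\label{eq:L2}
E_n=\int_0^1(F_n-\bar F_n)^2\quad\text{in case (a)},\qquad
E_n=\int_0^1F_n^2\quad\text{in case (b)}.
\end{equation}
The first identity is Parseval's formula. The second follows from $|x-y|=\int_0^1(\mathbf 1\{x\le u\}-\mathbf 1\{y\le u\})^2du$ and $\xi_n(\X)=0$. For uniform $P$, exact herding in case (a) is the Bernoulli instance of the rule of \citet{brown2020}. In case (b) with $\theta=1$ it is the rule of \citet{kritzinger2022}.

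\begin{theorem}[Optimal rates]\label{thm:1d}
There is an absolute constant $C$ such that, in cases \textnormal{(a)} and \textnormal{(b)}, every exact herding sequence satisfies the following for all $n\ge\max(n_0,2)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every probability measure $P$,
\[
D_n\le C(1+n_0)\frac{\sqrt{\log n}}{n}.
\]
\item If $P$ has a Lebesgue density bounded by $B$, then
\[
\sup_{y}\Bigl|\frac{\#\{i\le n:x_i\le y\}}{n}-P([0,y])\Bigr|\le C\,\frac{(1+n_0)\log n+B}{n}.
\]
\end{enumerate}
\end{theorem}

Neither order can be improved by any sequence. For uniform $P$, every infinite sequence has $D_n\gtrsim\sqrt{\log n}/n$ for infinitely many $n$, in both cases \citep{proinov1986}, and star discrepancy $\gtrsim\log n/n$ for infinitely many $n$ \citep{schmidt1972}.

The proof again compares the value at the minimizer with local averages, but it does so on each interval separately and needs no frequency cutoff. For $r>0$ and $y\in\R$, let $\Lambda_{r,y}(z)\coloneqq(1-|z-y|/r)_+$. We regard $\xi_t$ as a measure on $\R$, extended periodically in case (a) and by zero in case (b).

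\begin{lemma}[No surplus at any scale]\label{lem:hat}
In cases \textnormal{(a)} and \textnormal{(b)}, every exact herding sequence satisfies
\[
\xi_t(\Lambda_{r,y})\le C_0\coloneqq4n_0+5\qquad\text{for all }t\ge n_0,\ y\in\R,\ 0<r\le\tfrac12 .
\]
\end{lemma}

The lemma is one-sided. Since $\xi_t$ has total mass zero, a deficit in one place requires a surplus elsewhere, and this is how it yields the two-sided bounds of Theorem~\ref{thm:1d}.

\section{Discussion}\label{sec:discussion}

The classical analysis of herding uses a single comparison: the potential at the new node is at most its average under $P$. Our results come from also comparing with averages over small neighbourhoods of the new node. These comparisons stop the error from escaping to high frequencies, and a band-limited witness then reduces the problem to a finite-dimensional one, where the argument of \citet{chen2010} applies in spirit.

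Three questions are left open. First, we do not claim that the exponents in Corollary~\ref{cor:rates} are optimal. For uniform $P$, no $n$-point rule does better than $n^{-1/2-\nu/d}$ \citep{brandolini2014}, and a gap remains between that rate and ours. Second, Proposition~\ref{prop:high} uses that the smoothing operator commutes with the kernel. Our theorems therefore do not cover a stationary kernel restricted to a Euclidean domain with boundary, except in Theorem~\ref{thm:1d}, nor targets of unbounded support. Third, for the heat kernel we obtain only a logarithmic gain, because $m_k$ decays faster than any power. Proposition~\ref{prop:sharp} shows that weak modes can delay convergence, but it does not decide whether a polynomial gain is possible for a fixed kernel of this type.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:step}}

Work in the RKHS of $q$. Let $\psi(x)=q(\cdot,x)$, $\bar\psi=\int\psi\,dP$ and $u_t=\sum_{i\le t}(\psi(x_i)-\bar\psi)$. Then $E_t^q=\|u_t\|^2$ and $W_t^q=u_t-\theta\bar\psi$. Both $\psi(x)$ and $\bar\psi$ have norm at most $\sqrt{\kappa_q}$, so $E_t^q\le4\kappa_qt^2$. With $x=x_{t+1}$,
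\[
\|u_{t+1}\|^2=\|u_t\|^2+2\langle W_t^q,\psi(x)-\bar\psi\rangle+\langle\psi(x)+(2\theta-1)\bar\psi,\ \psi(x)-\bar\psi\rangle .
\]
By the reproducing property, the middle inner product is $W_t^q(x)-\int W_t^q\,dP$. The last one is at most $4\kappa_q$, because $|2\theta-1|\le1$. \qed

\subsection{Proof of Proposition~\ref{prop:high}}

The operator $S_h$ preserves nonnegativity and fixes constants, so it is bounded on $C(\X)$. It may therefore be applied term by term to the uniformly convergent series
\[
W_t=\sum_ja_j\,(\xi_t-\theta P)(e_j)\,e_j .
\]
This gives $W_t^{k_h}=W_t-S_hW_t$. Since $V_t-W_t$ is constant,
\[
W_t^{k_h}=V_t-S_hV_t .
\]
Let $t\ge n_0$. As $V_t\ge0$, we have $S_hV_t\ge0$, and \eqref{eq:rule} gives
\[
W_t^{k_h}(x_{t+1})\le\varepsilon_t .
\]
As $S_h$ is symmetric on $L^2(\sigma)$ and $V_t\ge0$,
\[
-\int W_t^{k_h}\,dP=\int V_t\,(S_hp-p)\,d\sigma\le\eta_h\int V_t\,p\,d\sigma=\eta_hG_t .
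\]
Lemma~\ref{lem:step} with $q=k_h$ now yields
\begin{equation}\label{eq:highstep}
E_{t+1}^{k_h}\le E_t^{k_h}+2\varepsilon_t+2\eta_hG_t+4\kappa_h .
\end{equation}
Summing \eqref{eq:step} and using $E_t\ge0$ and $E_{n_0}\le4\kappa n_0^2$, we get
\[
2\sum_{i=n_0}^{t-1}G_i\le6\kappa(t+n_0^2).
\]
Summing \eqref{eq:highstep} and using $E_{n_0}^{k_h}\le4\kappa_hn_0^2$ then gives
\[
E_t^{k_h}\le(4\kappa_h+6\kappa\eta_h)(t+n_0^2)+2\sum_{i=n_0}^{t-1}\varepsilon_i .
\]
The left-hand side is the sum in the statement. \qed

\subsection{Proof of Proposition~\ref{prop:low}}

Let $L=\sum_{j\in I_M}a_j\xi_t(e_j)^2$ be the sum to be bounded. We may assume $L>0$. Take the witness
\[
g\coloneqq\sum_{j\in I_M}\xi_t(e_j)\,e_j .
\]
Then $\int g\,d\sigma=0$ and $\int U_t\,g\,d\sigma=L$. By the Cauchy--Schwarz inequality,
\[
\|g\|_\infty^2\le\Gamma(M)\sum_{j\in I_M}\xi_t(e_j)^2\le\frac{\Gamma(M)}{m_k(M)}\,L .
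\]
The function $U_t$ differs from $V_t+\theta\mu_P$ by a constant. Moreover, $\int|V_t|\,d\sigma\le G_t/p_0$ and $|\mu_P|\le\kappa$. Hence
\[
L=\int(V_t+\theta\mu_P)\,g\,d\sigma\le\Bigl(\frac{G_t}{p_0}+\kappa\Bigr)\Bigl(\frac{\Gamma(M)L}{m_k(M)}\Bigr)^{1/2}.
\]
Dividing by $\sqrt L$ and squaring proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:step}, $E_{t+1}\le E_t$ whenever $t\ge n_0$ and $G_t>3\kappa$. If this holds for every $t\in\{n_0,\dots,n-1\}$, then $E_n\le E_{n_0}\le4\kappa n_0^2$ and we are done.

Otherwise, let $\tau$ be the last such index with $G_\tau\le3\kappa$. Then $E_n\le E_{\tau+1}\le E_\tau+6\kappa$. We have $\xi_\tau(e_0)=0$, and $1-e^{-h\omega_j^2}>\frac12$ for $\omega_j>M$. Therefore
\[
E_\tau=\sum_{j\ge1}a_j\xi_\tau(e_j)^2\le\sum_{0<\omega_j\le M}a_j\xi_\tau(e_j)^2+2\sum_ja_j\bigl(1-e^{-h\omega_j^2}\bigr)\xi_\tau(e_j)^2 .
\]
Since $p_0\le1$, Proposition~\ref{prop:low} bounds the first sum by $16\kappa^2\Gamma(M)/(p_0^2m_k(M))$. Proposition~\ref{prop:high} and $\tau\le n$ bound the second. \qed

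\subsection{Proof of Corollary~\ref{cor:little-o}}

For fixed $M$ the set $I_M$ is finite, so $\Gamma(M)/m_k(M)<\infty$. Theorem~\ref{thm:main} and $\varepsilon_t\to0$ give
\[
\limsup_{n\to\infty}nD_n^2\le12(\kappa_h+\kappa\eta_h)\qquad\text{for every }h>0 .
\]
As $h\to0$, we have $\eta_h\le\|S_hp-p\|_\infty/p_0\to0$. Also $\kappa_h\to0$, because the tails of $\sum_ja_je_j(x)^2$ are uniformly small and each term of $k_h(x,x)$ tends to zero uniformly. \qed

\subsection{Proof of Corollary~\ref{cor:rates}}

Let $M\ge1$ and $h=M^{-2}$. On a closed $d$-dimensional manifold, the local Weyl law gives $\Gamma(M)\lesssim M^d$ \citep{hormander1968}.

We first show that $\eta_h\lesssim h^{\beta/2}$. For $f\in C^2$ we have $\|S_hf-f\|_\infty\le h\|\Delta f\|_\infty$, which settles the case $\beta=2$. For $\beta<2$, mollifying $p$ at scale $\sqrt h$ with an even mollifier in finitely many charts gives $f\in C^2$ with $\|p-f\|_\infty\lesssim h^{\beta/2}$ and $\|\Delta f\|_\infty\lesssim h^{\beta/2-1}$. Thus $\|S_hp-p\|_\infty\le2\|p-f\|_\infty+h\|\Delta f\|_\infty\lesssim h^{\beta/2}$.

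(i) We have $m_k(M)\gtrsim M^{-2\nu-d}$. Grouping the frequencies into dyadic shells and using the bound on $\Gamma$,
\[
\kappa_h\lesssim\sum_{l\ge0}2^{-2\nu l}\min(1,4^lh)\lesssim
\begin{cases}h^\nu,&\nu<1,\\ h\log(e/h),&\nu=1,\\ h,&\nu>1.\end{cases}
\]
In each case $\kappa_h+\kappa\eta_h\lesssim M^{-\alpha}$. Theorem~\ref{thm:main} gives $n^2D_n^2\lesssim M^{2\nu+2d}+nM^{-\alpha}$, and we take $M=n^{1/(2\nu+2d+\alpha)}$.

(ii) The shell estimate uses only an upper bound on $a_j$, so $\kappa_h\lesssim h$. Also $m_k(M)\ge e^{-cM^2}$. Hence $n^2D_n^2\lesssim M^de^{cM^2}+nM^{-\beta}$. For large $n$ take $M^2=(\log n)/(2c)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Here $\mu_P=0$, so $W_t=U_t$. Put $a=1/(2m^2n)$, and start from $x_1=z$ and $x_2=-z$, where $\cos2\pi z=\frac14$. We show by induction that $x_3,\dots,x_n\in\{0,\frac12\}$, and that for $2\le t\le n$
\[
U_t(x)=c_t\cos2\pi x+as_t\cos2\pi mx,\qquad c_t=\pm\tfrac12,\qquad s_t=2\cos2\pi mz+t-2 .
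\]
This holds for $t=2$. Suppose it holds for some $t<n$. Let $x^*=\frac12$ if $c_t=\frac12$, and $x^*=0$ otherwise. We use that $m$ is even, that $|s_t|\le t$, and that $1-\cos m\phi\le m^2(1-\cos\phi)$. These give
\[
U_t(x^*+y)-U_t(x^*)=\tfrac12(1-\cos2\pi y)-as_t(1-\cos2\pi my)\ge\Bigl(\frac12-\frac t{2n}\Bigr)(1-\cos2\pi y).
\]
So $x^*$ is the unique minimizer. Adding it changes the sign of $c_t$ and increases $s_t$ by one, which completes the induction. Finally,
\[
E_n=c_n^2+as_n^2\ge\frac{(n-4)^2}{2m^2n}\ge\frac{n}{8m^2}.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:hat}}

\emph{Extension to the line.} In case (a), extend $W_t$ and all measures periodically. In case (b), extend $W_t$ to $\R$ by the formula
\[
W_t(x)=\tfrac12\int(1-|x-z|)\,d(\xi_t-\theta P)(z).
\]
This function has slope $-\theta/2$ on $(-\infty,0)$ and slope $\theta/2$ on $(1,\infty)$. So in both cases $x_{t+1}$, and in case (a) each of its integer translates, minimizes $W_t$ over all of $\R$ when $t\ge n_0$.

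In the sense of distributions, $-W_t''=\lambda_t$, where
\[
\lambda_t=\xi_t-\theta P+\theta\,\mathrm{Leb}\quad\text{in case (a)},\qquad
\lambda_t=\xi_t-\theta P\quad\text{in case (b)}.
\]
For $a\le y\le b$ with $0<b-a\le1$, let $H_t(a,y,b)$ be the height of $W_t$ at $y$ above its chord on $[a,b]$. By Green's formula,
\begin{equation}\label{eq:green}
H_t(a,y,b)=\int_{(a,b)}g(y,z)\,d\lambda_t(z),\qquad
g(y,z)=\frac{(y\wedge z-a)(b-y\vee z)}{b-a}\ge0 .
\end{equation}

\emph{Induction.} Let $c=n_0+1$. We claim that, for all $t\ge n_0$ and all such $a,y,b$,
\begin{equation}\label{eq:claim}
H_t(a,y,b)\le c\,(b-a).
\end{equation}
For $t=n_0$, this holds because $g\le b-a$ and the positive part of $\lambda_{n_0}$ gives $(a,b)$ mass at most $n_0+1$.

Assume \eqref{eq:claim} at time $t$. The interval $(a,b)$ contains at most one copy of $x_{t+1}$. If it contains none, then $\lambda_{t+1}\le\lambda_t$ on $(a,b)$, so $H_{t+1}(a,y,b)\le H_t(a,y,b)$.

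Suppose it contains a copy $x$. By symmetry we may assume $y\le x$. Since $x$ minimizes $W_t$, we have $H_t(a,x,b)\le0$. The chords of $W_t$ on $[a,x]$ and on $[a,b]$ differ by an affine function that vanishes at $a$ and equals $H_t(a,x,b)$ at $x$. Therefore
\[
H_t(a,y,b)=H_t(a,y,x)+\frac{y-a}{x-a}\,H_t(a,x,b)\le c\,(x-a),
\]
by the induction hypothesis on $[a,x]$. On $(a,b)$ we have $\lambda_{t+1}\le\lambda_t+\delta_x$, and $g(y,x)\le b-x$. So \eqref{eq:green} gives
\[
H_{t+1}(a,y,b)\le c\,(x-a)+(b-x)\le c\,(b-a),
\]
which proves \eqref{eq:claim}.

\emph{Conclusion.} For $a=y-r$ and $b=y+r$, we have $g(y,\cdot)=\frac r2\Lambda_{r,y}$ on $(a,b)$. Hence $\lambda_t(\Lambda_{r,y})\le4c$. Since $\xi_t\le\lambda_t+P$ and $P((a,b))\le1$, we obtain $\xi_t(\Lambda_{r,y})\le4c+1=C_0$. \qed

\subsection{Proof of Theorem~\ref{thm:1d}}

Fix $n\ge\max(n_0,2)$, and write $\xi=\xi_n$ and $F=F_n$. For $j\ge1$ and $i\in\mathbb{Z}$, let $\phi_{j,i}=\Lambda_{2^{-j},\,i2^{-j}}$. For each $j$, these functions sum to one.

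\emph{Part (i).} For $i\in\mathbb{Z}/2^j\mathbb{Z}$, let $d_{j,i}$ be the integral over $\X$, with respect to $\xi$, of the $1$-periodization of $\phi_{j,i}$. In case (a) this equals $\xi(\phi_{j,i})$. In case (b) it is a sum of at most two terms of that form. By Lemma~\ref{lem:hat}, $d_{j,i}\le K\coloneqq2C_0$ in both cases. We also have
\[
\sum_id_{j,i}=0,\qquad\sum_i|d_{j,i}|\le2n .
\]
Set $A_{j,i}=K-d_{j,i}\ge0$ and $R_j^2=2^{-j}\sum_iA_{j,i}^2$. Since $\sum_iA_{j,i}=2^jK$, we have $R_1,R_2\le2K$.

With $w_l=1-|l|/4$, the hat functions satisfy $\phi_{j,i}=\sum_{|l|\le3}w_l\,\phi_{j+2,4i+l}$, and $\sum_lw_l=4$. Therefore
\[
\sum_{|l|\le3}w_l\,A_{j+2,4i+l}=A_{j,i}+3K .
\]
Square this identity, drop the nonnegative cross terms on the left, and sum over $i$. Each index at level $j+2$ occurs either once with weight $1$, or twice with weights $w$ and $1-w$. Its squared weights thus add up to at least $\frac12$, and
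\[
\frac12\sum_{i}A_{j+2,i}^2\le\sum_i(A_{j,i}+3K)^2 .
\]
By Minkowski's inequality, $R_{j+2}\le(R_j+3K)/\sqrt2$. Since $11/\sqrt2<8$, induction gives $R_j\le8K$ for all $j$. Consequently,
\begin{equation}\label{eq:level}
2^{-j}\sum_id_{j,i}^2=R_j^2-K^2\le64K^2,\qquad\text{and also}\qquad 2^{-j}\sum_id_{j,i}^2\le4n^22^{-j}.
\end{equation}

For odd $i\in\{1,\dots,2^j-1\}$, the function $\phi_{j,i}$ is supported in $[0,1]$, and the functions $2^{-(j+1)/2}\phi_{j,i}'$ form the orthonormal Haar basis of the mean-zero functions in $L^2[0,1]$. Integration by parts gives $d_{j,i}=-\int_0^1\phi_{j,i}'F$. By Parseval's identity and \eqref{eq:level},
\[
\int_0^1(F-\bar F_n)^2=\sum_{j\ge1}2^{-j-1}\sum_{i\text{ odd}}d_{j,i}^2\le32K^2\lceil2\log_2n\rceil+2 .
\]
In view of \eqref{eq:L2}, this proves case (a).

In case (b) it remains to bound $\bar F_n=\int(1-z)\,d\xi(z)=-\int z\,d\xi(z)$. On $[0,1]$,
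\[
1-z=\phi_{1,0}+\tfrac12\phi_{1,1},\qquad z=\phi_{1,2}+\tfrac12\phi_{1,1}.
\]
Lemma~\ref{lem:hat} applied to both expressions gives $|\bar F_n|\le\frac32C_0$, and (i) follows.

\emph{Part (ii).} Let $I\subset[0,1]$ be an interval of any type, and let $J=\lceil\log_2n\rceil$. Let $\Phi$ be the sum of those $\phi_{J,i}$ that do not vanish identically on $I$. Then $\mathbf 1_I\le\Phi\le1$, and $\Phi$ vanishes at distance at least $2^{1-J}$ from $I$. Hence
\[
\xi(I)\le\xi(\Phi)+n\int(\Phi-\mathbf 1_I)\,dP\le\xi(\Phi)+4B .
\]

We now write $\Phi$ as a nonnegative combination of few hat functions. Call a sum $\sum_{i=u}^v\phi_{j,i}$ a block at level $j$. Suppose that $j\ge2$ and that the block has at least four terms. Put $u'=\lceil(u+1)/2\rceil$ and $v'=\lfloor(v-1)/2\rfloor$, so that $u'\le v'$. The identity
\[
\sum_{i=u'}^{v'}\phi_{j-1,i}=\tfrac12\phi_{j,2u'-1}+\sum_{i=2u'}^{2v'}\phi_{j,i}+\tfrac12\phi_{j,2v'+1}
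\]
shows that the block equals a block at level $j-1$ plus a nonnegative combination of level-$j$ hat functions, whose coefficients sum to at most $3$.

Start from $\Phi$ and repeat this step until the block has at most three terms or has level $1$. A block at level $1$ obtained in this way is dominated by $\Phi$, whose support has length at most $3$, so it has at most seven terms. Thus $\Phi$ is a nonnegative combination of hat functions of half-width at most $\frac12$, with coefficients summing to at most $3J+7$. Lemma~\ref{lem:hat} gives
\[
\xi(I)\le C_0(3J+7)+4B .
\]
Apply this to $I=[0,y]$ and to $I=\X\setminus[0,y]$. Since $\xi(\X)=0$, we obtain $|F(y)|\le C_0(3J+7)+4B$ for every $y$, which proves (ii). \qed

\begin{thebibliography}{99}\small

\bibitem[Bach et~al.(2012)]{bach2012}
F.~Bach, S.~Lacoste-Julien, and G.~Obozinski. On the equivalence between herding and conditional gradient algorithms. In \emph{International Conference on Machine Learning}, 2012.

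\bibitem[Bilyk et~al.(2023)]{bilyk2023}
D.~Bilyk, M.~Mastrianni, R.~W. Matzke, and S.~Steinerberger. Polarization and greedy energy on the sphere. arXiv preprint, 2023.

\bibitem[Borovitskiy et~al.(2020)]{borovitskiy2020}
V.~Borovitskiy, A.~Terenin, P.~Mostowsky, and M.~P. Deisenroth. Mat\'ern Gaussian processes on Riemannian manifolds. In \emph{Advances in Neural Information Processing Systems}, 2020.

\bibitem[Brandolini et~al.(2014)]{brandolini2014}
L.~Brandolini, C.~Choirat, L.~Colzani, G.~Gigante, R.~Seri, and G.~Travaglini. Quadrature rules and distribution of points on manifolds. \emph{Annali della Scuola Normale Superiore di Pisa}, 13, 2014.

\bibitem[Brauchart et~al.(2014)]{brauchart2014}
J.~S. Brauchart, E.~B. Saff, I.~H. Sloan, and R.~S. Womersley. QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere. \emph{Mathematics of Computation}, 83, 2014.

\bibitem[Brown and Steinerberger(2020)]{brown2020}
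L.~Brown and S.~Steinerberger. Positive-definite functions, exponential sums and the greedy algorithm: a curious phenomenon. \emph{Journal of Complexity}, 2020.

\bibitem[Chen et~al.(2010)]{chen2010}
Y.~Chen, M.~Welling, and A.~Smola. Super-samples from kernel herding. In \emph{Uncertainty in Artificial Intelligence}, 2010.

\bibitem[Cl\'ement(2024)]{clement2024}
F.~Cl\'ement. Outperforming the best 1D low-discrepancy constructions with a greedy algorithm. arXiv preprint, 2024.

\bibitem[Dwivedi and Mackey(2024)]{dwivedi2024}
R.~Dwivedi and L.~Mackey. Kernel thinning. \emph{Journal of Machine Learning Research}, 25, 2024.

\bibitem[Hagrass and Sriperumbudur(2026)]{hagrass2026}
O.~Hagrass and B.~K. Sriperumbudur. Regularization vs.~convolution in kernel-based hypothesis testing. arXiv:2611.06778, 2026.

\bibitem[H\"ormander(1968)]{hormander1968}
L.~H\"ormander. The spectral function of an elliptic operator. \emph{Acta Mathematica}, 121, 1968.

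\bibitem[Kritzinger(2022)]{kritzinger2022}
R.~Kritzinger. Uniformly distributed sequences generated by a greedy minimization of the $L_2$ discrepancy. \emph{Moscow Journal of Combinatorics and Number Theory}, 11, 2022.

\bibitem[Lacoste-Julien et~al.(2015)]{lacoste2015}
S.~Lacoste-Julien, F.~Lindsten, and F.~Bach. Sequential kernel herding: Frank--Wolfe optimization for particle filtering. In \emph{Artificial Intelligence and Statistics}, 2015.

\bibitem[Nash(1958)]{nash1958}
J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{American Journal of Mathematics}, 80, 1958.

\bibitem[Pausinger(2021)]{pausinger2021}
F.~Pausinger. Greedy energy minimization can count in binary: point charges and the van der Corput sequence. \emph{Annali di Matematica Pura ed Applicata}, 200, 2021.

\bibitem[Proinov(1986)]{proinov1986}
P.~D. Proinov. On irregularities of distribution. \emph{Comptes Rendus de l'Acad\'emie Bulgare des Sciences}, 39, 1986.

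\bibitem[Pronzato(2023)]{pronzato2023}
L.~Pronzato. Performance analysis of greedy algorithms for minimising a maximum mean discrepancy. \emph{Statistics and Computing}, 33, 2023.

\bibitem[Santin et~al.(2022)]{santin2022}
G.~Santin, T.~Karvonen, and B.~Haasdonk. Sampling based approximation of linear functionals in reproducing kernel Hilbert spaces. \emph{BIT Numerical Mathematics}, 62, 2022.

\bibitem[Schmidt(1972)]{schmidt1972}
W.~M. Schmidt. Irregularities of distribution, VII. \emph{Acta Arithmetica}, 21, 1972.

\bibitem[Steinerberger(2024)]{steinerberger2024}
S.~Steinerberger. On combinatorial properties of greedy Wasserstein minimization. \emph{Journal of Mathematical Analysis and Applications}, 532, 2024.

\bibitem[Stolarsky(1973)]{stolarsky1973}
K.~B. Stolarsky. Sums of distances between points on a sphere, II. \emph{Proceedings of the American Mathematical Society}, 41, 1973.

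\bibitem[Tsuji et~al.(2022)]{tsuji2022}
K.~Tsuji, K.~Tanaka, and S.~Pokutta. Pairwise conditional gradients without swap steps and sparser kernel herding. In \emph{International Conference on Machine Learning}, 2022.

\bibitem[Welling(2009)]{welling2009}
M.~Welling. Herding dynamical weights to learn. In \emph{International Conference on Machine Learning}, 2009.

\end{thebibliography}
\end{document}
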